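# Dévissage of Stokes functors beyond level morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porta and Teyssier attach a pullback square of ∞-categories of Stokes functors to every level graduation morphism. We construct the square without the graduation hypothesis and, for finite posets, determine when it is a pullback for an arbitrary morphism. For locally constant index sets, the answer is cohomological and decidable over graphs, reduces to a condition on global sections in convex situations, and is undecidable over contractible 2-complexes.

## 1. Introduction

Near its poles, the flat sections of a meromorphic connection are filtered by their growth, and the indexing poset changes with the direction of approach. The resulting Stokes filtered local systems are usually analysed one pole order at a time [Sa, Mo]. Porta and Teyssier gave this procedure a categorical form in [PT1].

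Let $\mathcal I\to\mathcal X$ be a cocartesian fibration in posets over a small ∞-category, a *fibration* for short. A functor $F\colon\mathcal I\to\mathcal E$ is a *Stokes functor* if it satisfies two conditions. It is *punctually split*: each $F_x$ is left Kan extended from the underlying set $\mathcal I_x^{\rm set}$. It is *cocartesian*: $\gamma_!F_x\to F_y$ is an equivalence for each $\gamma\colon x\to y$. These functors form an ∞-category $\mathrm{St}_{\mathcal I}=\mathrm{St}_{\mathcal I,\mathcal E}$.

Let $p\colon\mathcal I\to\mathcal J$ be a fibrewise surjective morphism of fibrations such that:

- **(level)** $p(a)<p(b)$ implies $a<b$;
- **(graduation)** $\mathcal J^{\rm set}$ is locally constant.

Put $\mathcal I_p=\mathcal J^{\rm set}\times_{\mathcal J}\mathcal I$. The level dévissage theorem [PT1, Theorem 1.3] says that, for $\mathcal E$ presentable and stable,

$$\begin{array}{ccc}\mathrm{St}_{\mathcal I}&\longrightarrow&\mathrm{St}_{\mathcal J}\\ \downarrow&&\downarrow\\ \mathrm{St}_{\mathcal I_p}&\longrightarrow&\mathrm{St}_{\mathcal J^{\rm set}}\end{array}\tag{1.0.1}$$

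is a pullback. The level condition is not necessary. Indeed, $\mathcal J$ is *elementary* in the sense of [PT2] precisely when the square is a pullback for $p\colon\mathcal J^{\rm set}\to\mathcal J$. Our goal is to remove both hypotheses.

### The graduation hypothesis

**Definition 1.1.** An *ideal* of a poset is a set $N$ of pairs $(a,b)$ with $a<b$, such that $(a,b)\in N$, $a'\le a$ and $b\le b'$ imply $(a',b')\in N$. An *ideal* of $\mathcal J$ is a family of ideals $N_x$ of the fibres which is preserved by the transition maps.

Every fibration has a largest ideal, formed by the inequalities that stay strict under all transition maps. To any $p$ and any ideal $N$ of $\mathcal J$ we attach a square

$$\begin{array}{ccc}\mathrm{St}_{\mathcal I}&\longrightarrow&\mathrm{St}_{\mathcal J}\\ \downarrow&&\downarrow\\ \mathrm{St}_{\mathcal I/N}&\longrightarrow&\mathrm{St}_{\mathcal J/N}.\end{array}\tag{1.0.2}$$

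It is (1.0.1) when $p$ is a graduation morphism and $N$ is the largest ideal. Let $\mathcal I'$ be obtained from $\mathcal I$ by adding the inequalities $a<b$ with $(p(a),p(b))\in N$, and let $f\colon\mathcal I\to\mathcal I'$ be the identity on elements.

**Theorem 1.2** (§2.2). *Let $\mathcal E$ be presentable and additive. Assume that, for each $x$, either $\mathcal J_x$ is well-founded or $N_x$ contains all strict inequalities. Then the fibre product in (1.0.2) is $\mathrm{St}_{\mathcal I'}$, and the comparison functor is $f_!$.*

*In particular, the square is a pullback if $\mathcal I=\mathcal I'$, as happens under the level condition. If $\mathcal E\neq0$, it is a pullback after every base change only if $\mathcal I=\mathcal I'$.*

This contains the theorem of Porta and Teyssier.

### The level hypothesis

Assume now that the fibres are finite. We say that *dévissage holds* if (1.0.2) is a pullback for every presentable stable $\mathcal E$. The *defect* $D_x$ is the set of pairs $(a,b)$ such that $a<b$ holds in $\mathcal I'_x$ but not in $\mathcal I_x$.

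Put $\operatorname{Def}(G)=\operatorname{cofib}(G\to f^*f_!G)$. For a Stokes functor $G$, its value at $b\in\mathcal I_x$ is the sum of the graded pieces $\mathrm{Gr}_aG_x$ with $(a,b)\in D_x$. Stokes functors with values in abelian groups will be called *classical*.

**Theorem 1.3** (Theorems 3.2.1 and 5.3.1). *Dévissage holds if and only if the following two conditions hold.*

- **(Ext)** *For all classical $F,G\in\mathrm{St}_{\mathcal I}$, the groups $\operatorname{Ext}^*(F,\operatorname{Def}G)$, computed in $\mathrm{Fun}(\mathcal I,\mathsf D(\mathbb Z))$, vanish.*
- **(Surj)** *Every classical Stokes functor on $\mathcal I'$ is induced from a classical Stokes functor on $\mathcal I$.*

*If $\mathcal X$ is the face poset of a finite graph and $\mathcal I^{\rm set}$ is locally constant, then* (Ext) *alone is necessary and sufficient. It then amounts to the invertibility of an explicit matrix.*

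Suppose that $\mathcal I^{\rm set}$ is locally constant. One would like a criterion involving only the topology of the loci $K_{ab}=\{x: a\not\le b\text{ in }\mathcal I_x\}$ and their analogues $K'_{ab}$ for $\mathcal I'$. Call the defect *acyclic* if each inclusion $K'_{ab}\subset K_{ab}$ is a homology equivalence on the contractible covers of $\mathcal X$ (§4.1).

**Theorem 1.4** (§4). *Dévissage implies that the defect is acyclic. The converse holds in each of the following cases.*

1. *The defect has no nesting cycle (Definition 4.2.2).*
2. *On each contractible cover, every nonempty intersection of loci $K_{ab}$ is weakly contractible, and the same is true for the loci $K'_{ab}$.*
3. *$\mathcal I$ is discrete and $\mathcal X$ is the face poset of a graph.*

For example, over a polytope with convex loci, the level condition has to be imposed only on global sections (Corollary 4.3.3).

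In general acyclicity is not sufficient, already over an interval (Example 4.3.4). In dimension two, no computable condition can replace it.

**Theorem 1.5** (Corollary 5.3.2 and Theorem 6.2.2). *Over finite graphs, with $\mathcal I^{\rm set}$ locally constant, dévissage is decidable. Over finite contractible 2-complexes it is undecidable. This remains so for $p\colon\mathcal J^{\rm set}\to\mathcal J$ with three-element fibres and acyclic defect.*

Several ideas are borrowed. Theorem 1.2 is a form of Milnor patching [Mi, §2]. Case (2) of Theorem 1.4 generalizes the polyhedral splitting criterion of Mochizuki [Mo, Proposition 3.16] and Porta–Teyssier [PT2, Theorem 9.2.1]. The result for graphs rests on a groupoid version of the free Jacobian theorem of Dicks–Lewin and Schofield [DL, Sc] (see also [Au]), which we prove using Schützenberger's linear representations of series. Section 6 encodes equations by configurations, in the manner of von Staudt. The triviality problem for finitely presented algebras was used for a related purpose by Manolescu and Rozenblyum [MR].

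**Linear overview.** In §2 we construct (1.0.2) and compute its fibre product. In §3 we reduce dévissage to classical coefficients. Acyclicity and convexity are studied in §4. Graphs are treated in §5, and 2-complexes in §6.

## 2. Graduation along an ideal

In this section $\mathcal E$ is a presentable additive ∞-category. We identify fibrations over $\mathcal X$ with functors from $\mathcal X$ to posets.

### 2.1. Quotients of posets

**Construction 2.1.1.** Let $N$ be an ideal of a poset $P$. The pointed category $P/N$ has as objects the elements of $P$ and a zero object. It has one nonzero arrow $a\to b$ if $a\le b$ and $(a,b)\notin N$, and no other nonzero arrows. A composite of nonzero arrows is zero exactly when its pair of endpoints lies in $N$.

Let $\mathrm{Fun}_*(P/N,\mathcal E)$ be the presentable ∞-category of functors preserving the zero object. Evaluation at $a$ has the left adjoint

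$$V\longmapsto\langle a\rangle V:=\operatorname{Hom}(a,-)\wedge V.$$

Thus $\langle a\rangle V$ has value $V$ at the targets of nonzero arrows from $a$, and value $0$ elsewhere. Let $\mathrm{Spl}(P/N)$ be the full subcategory of the sums $\bigoplus_a\langle a\rangle V_a$.

A monotone map $g$ respecting the ideals induces a pointed functor. Restriction along it preserves limits and colimits, and its left adjoint satisfies $g_!\langle a\rangle V=\langle g(a)\rangle V$. Hence $\mathrm{Spl}$ is functorial. For an ideal $N$ of a fibration $\mathcal J$, set

$$\mathrm{St}_{\mathcal J/N}=\lim_{x\in\mathcal X}\mathrm{Spl}(\mathcal J_x/N_x).$$

Restriction $\mathrm{Fun}_*(P/\emptyset,\mathcal E)\to\mathrm{Fun}(P,\mathcal E)$ is an equivalence. Indeed, it preserves colimits and identifies the generators $\langle a\rangle V$ of both sides, together with the functors they corepresent. So $\mathrm{Spl}(P):=\mathrm{Spl}(P/\emptyset)$ consists of the split functors, and $\mathrm{St}_{\mathcal J/\emptyset}=\mathrm{St}_{\mathcal J}$ by [PT1, §5.2].

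Given $p\colon\mathcal I\to\mathcal J$, we write $\mathcal I/N$ for the quotient by the ideal $\{a\le b:(p(a),p(b))\in N\}$. Functoriality now gives (1.0.2).

**Remark 2.1.2.** If the transition maps of $\mathcal J$ preserve strict inequalities, we may take all strict inequalities for $N$. Then $\mathcal J/N=\mathcal J^{\rm set}/\emptyset$ and $\mathcal I/N=\mathcal I_p/\emptyset$.

Let $\rho$ be the quotient map. Then $\rho_!F(c)$ is the colimit of $F$ weighted by $\operatorname{Hom}(\rho(-),c)$. This weight is the pointed quotient of $\operatorname{Hom}(-,c)$ by the subfunctor supported on $\{b:p(b)<p(c)\}$. Therefore

$$\rho_!F(c)=\operatorname{cofib}\Big(\operatorname*{colim}_{b\le c,\ p(b)<p(c)}F(b)\to F(c)\Big).$$

This is the functor $\mathrm{Gr}_p$ of [PT1, §6.1]. Its compatibilities with induction come, there as here, from the evident maps between these subfunctors. So (1.0.2) recovers (1.0.1).

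### 2.2. Patching

**Proposition 2.2.1.** *Let $p\colon P\to Q$ be monotone and let $N$ be an ideal of $Q$. Assume that $Q$ is well-founded or that $N$ contains all strict inequalities. If $(p(a),p(b))\in N$ implies $a<b$, then*

$$\mathrm{Spl}(P)\to\mathrm{Spl}(P/N)\times_{\mathrm{Spl}(Q/N)}\mathrm{Spl}(Q)$$

*is an equivalence. If this implication fails and $\mathcal E\ne0$, the functor is not fully faithful.*

*Proof.* Write $\rho$ for both quotient maps. For full faithfulness it suffices to consider maps from $\langle b\rangle V$ to $G=\bigoplus_a\langle a\rangle W_a$. The square of mapping spaces is obtained by applying $\operatorname{Map}(V,-)$ to

$$\begin{array}{ccc}G(b)&\to&p_!G(p(b))\\ \downarrow&&\downarrow\\ \rho_!G(b)&\to&\rho_!p_!G(p(b)).\end{array}$$

This square is a sum over $a$, with three kinds of summands.

- If $a\le b$, both horizontal arrows are equivalences.
- If $a\not\le b$ and $(p(a),p(b))\notin N$, both vertical arrows are equivalences.
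- If $a\not\le b$ and $(p(a),p(b))\in N$, the top right corner is $W_a$ and the other corners vanish.

The sum of all summands of the first kind is a pullback, and so is the sum of those of the second kind. Since binary sums are products, we get full faithfulness when the third kind is absent. When it is present, $G=\langle a\rangle V$ with $V\neq0$ shows that full faithfulness fails.

The functor $\mathrm{Spl}(P)\to\mathrm{Spl}(P/N)$ is essentially surjective. So it remains to show that, for $G,G'\in\mathrm{Spl}(Q)$, every equivalence $\alpha\colon\rho_!G\to\rho_!G'$ lifts to an equivalence. If $N$ contains all strict inequalities, induction from $Q^{\rm set}$ is an essentially surjective section of $\rho_!$, and it provides the lift.

Suppose that $Q$ is well-founded. Each $G'(b)\to\rho_!G'(b)$ has a section, so $\alpha$ lifts to a morphism $\beta$. Graduation factors through $\rho_!$, so $\beta$ is an equivalence on the graded pieces. In the homotopy category of $\mathcal E$ we have split exact sequences

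$$0\to\operatorname*{colim}_{a<b}G(a)\to G(b)\to\mathrm{Gr}_bG\to0,$$

natural in $G\in\mathrm{Spl}(Q)$. Well-founded induction on $b$ shows that $\beta$ is an equivalence. ∎

*Proof of Theorem 1.2.* The ideal property makes the relation on $\mathcal I'_x$ transitive. It is antisymmetric because $N_x$ consists of strict inequalities, and it is preserved by transition maps. Moreover $p$ factors through $f$, and $\mathcal I'/N=\mathcal I/N$. Apply Proposition 2.2.1 to each $\mathcal I'_x\to\mathcal J_x$ and take the limit over $\mathcal X$. The last assertion follows by base change to the objects of $\mathcal X$. ∎

## 3. Reduction to classical coefficients

From now on $\mathcal E$ is presentable and stable, and $f\colon\mathcal I\to\mathcal I'$ is any fibrewise bijective morphism of fibrations in finite posets. We write $<'$ for the order of $\mathcal I'$. By Theorem 1.2, our task is to decide when $f_!\colon\mathrm{St}_{\mathcal I}\to\mathrm{St}_{\mathcal I'}$ is an equivalence for all $\mathcal E$. We still call this property dévissage.

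### 3.1. Stokes detection

**Recollection 3.1.1.** The functor $f_!$ is left Kan extension along $f$, and it is computed fibrewise [PT1, §3.1]. For finite fibres and stable coefficients, it preserves limits [PT1, §A.2]. Under the same hypotheses, cocartesian functors are closed under limits and colimits [PT1, §4.2].

If $G_x=\bigoplus_a\langle a\rangle W_a$, the map $G(x,b)\to f_!G(x,b)$ is a split inclusion, and

$$\operatorname{Def}(G)(x,b)=\bigoplus_{a:\,(a,b)\in D_x}W_a.\tag{3.1.2}$$

**Lemma 3.1.3.** *An additive functor $\Theta$ between coefficient categories preserves Stokes functors, and on them it commutes with $f_!$ and $\operatorname{Def}$.*

*Proof.* For a split functor $H$ and a map $g$ of finite posets, the canonical map $g_!\Theta H\to\Theta g_!H$ is an equivalence, because both sides are the same finite sums. Apply this to the transition maps and to $f$, and use (3.1.2). ∎

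In particular, truncations and homotopy groups of Stokes functors with values in $\mathrm{Sp}$ or $\mathsf D(\mathbb Z)$ are Stokes functors (compare [PT1, §5.7]).

**Lemma 3.1.4.** *If $F\colon\mathcal I\to\mathcal E$ is cocartesian and $f_!F$ is a Stokes functor, then $F$ is a Stokes functor.*

*Proof.* We may assume that $\mathcal X$ is a point, and we argue by induction on the number of elements. Let $m$ be maximal for $<'$. Its complement is downward closed for both orders. Let $F^-$ be the left Kan extension of the restriction of $F$ to this complement. There is a cofibre sequence

$$F^-\to F\to\langle m\rangle V_m,$$

and $f_!$ carries it to the analogous sequence for $f_!F$, which splits.

By induction, $F^-=\bigoplus_{a\ne m}\langle a\rangle V_a$. The boundary map is then a map $V_m\to\bigoplus_{a<m}V_a[1]$. Its composite with the split inclusion into $\bigoplus_{a<'m}V_a[1]$ is null. So it is null, and $F$ splits. ∎

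### 3.2. The exact criterion

**Theorem 3.2.1.** *Condition* (Ext) *holds if and only if $f_!$ is fully faithful on Stokes functors for every $\mathcal E$. Moreover, the following are equivalent:*

1. *dévissage holds;*
2. *$f_!$ is an equivalence for $\mathcal E=\mathsf D(\mathbb Z)$;*
3. (Ext) *and* (Surj) *hold.*

*Proof.* Write $\hom$ for mapping spectra. By adjunction, $f_!$ is fully faithful if and only if $\hom(F,\operatorname{Def}G)=0$ for all Stokes functors $F,G$. The graded pieces of $F_x$ are summands of values of $f_!F$, so $F$ is classical whenever $f_!F$ is. This shows that full faithfulness implies (Ext), and that (1)⇒(2)⇒(3). We prove the converses in three steps.

*Step 1: (Ext) gives full faithfulness for $\mathsf D(\mathbb Z)$ and $\mathrm{Sp}$.* Let $F,M$ be functors with values in either category. We claim that $\hom(F,M)=0$ if $\hom(\pi_iF,\pi_jM)=0$ for all $i,j$.

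Since $F=\operatorname{colim}\tau_{\ge-n}F$ and $M=\lim\tau_{\le n}M$, we may take $F$ bounded below and $M$ bounded above. Then each homotopy group of $\hom(F,M)$ agrees with that of $\hom(\tau_{\le n}F,\tau_{\ge-n}M)$ for large $n$. The latter spectrum vanishes by induction on the amplitudes, which proves the claim.

By Lemma 3.1.3, the claim settles the case of $\mathsf D(\mathbb Z)$. For spectra it reduces us to classical $G$. In that case

$$\hom(F,\operatorname{Def}G)=\hom_{\mathbb Z}(\mathbb Z\otimes F,\operatorname{Def}G)=0,$$

because $\mathbb Z\otimes F$ is a Stokes functor.

*Step 2: (3) gives essential surjectivity for $\mathrm{Sp}$.* Suppose that a Stokes functor $F'$ on $\mathcal I'$ is a limit or colimit, in $\mathrm{Fun}(\mathcal I',\mathrm{Sp})$, of a diagram in the image of $\mathrm{St}_{\mathcal I}$. By Step 1 the diagram lifts. The limit or colimit $F$ of the lift is cocartesian, and $f_!F=F'$. By Lemma 3.1.4, $F$ is a Stokes functor.

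By (Surj), the image contains all shifts of classical Stokes functors. Using Postnikov towers, it then contains the bounded Stokes functors, then the bounded below ones, then all of them.

*Step 3: general coefficients.* First let $\mathcal E=\mathrm{Fun}(\mathcal C,\mathrm{Sp})$. Then $\mathrm{St}_{\mathcal I,\mathcal E}$ is a full subcategory of $\mathrm{Fun}(\mathcal C,\mathrm{St}_{\mathcal I,\mathrm{Sp}})$, and the latter consists of cocartesian functors. So full faithfulness follows from Step 1, and essential surjectivity from Step 2 and Lemma 3.1.4.

A general $\mathcal E$ is a reflective stable subcategory of some $\mathrm{Fun}(\mathcal C,\mathrm{Sp})$ [HA, Proposition 1.4.4.9]. By Lemma 3.1.3, its Stokes functors are those of the larger category whose punctual graded pieces lie in $\mathcal E$. This condition holds for $F$ if and only if it holds for $f_!F$. ∎

## 4. Acyclic defects

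From now on $\mathcal I^{\rm set}$ is locally constant.

### 4.1. The homological obstruction

**Notation 4.1.1.** Let $\mathrm{Env}(\mathcal X)$ be the ∞-groupoid obtained by inverting all arrows. For $o\in\mathrm{Env}(\mathcal X)$, the fibre $\mathcal X_o$ of $\mathcal X\to\mathrm{Env}(\mathcal X)$ is weakly contractible, and we call it a *contractible cover*. For a graph, it is the universal cover of a component. We have $\mathcal X=\operatorname{colim}_o\mathcal X_o$, so dévissage over every $\mathcal X_o$ implies dévissage over $\mathcal X$.

Over $\mathcal X_o$, the fibration $\mathcal I^{\rm set}$ is a constant finite set $S$. For $a,b\in S$, the loci $K'_{ab}\subset K_{ab}\subset\mathcal X_o$ are *sieves*: they contain the source of every arrow whose target they contain. The defect is *acyclic* if $H_*(K_{ab},K'_{ab};\mathbb Z)=0$ for all $o,a,b$.

If $K$ is a sieve, the functor equal to $B$ on $K$ and terminal elsewhere is right Kan extended from $K$. Its limit is therefore the cotensor $B^K$.

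**Proposition 4.1.2.** *Condition* (Ext) *implies that the defect is acyclic. The converse holds if $\mathcal I$ is discrete.*

*Proof.* Let $i\colon\mathcal I^{\rm set}\to\mathcal I$ be the inclusion, let $W$ be a local system of abelian groups on $\mathcal I^{\rm set}$, and put $G=i_!W$. On $\mathcal X_o$, the functor $\operatorname{Def}(G)(-,b)$ is the sum over $a$ of the functors equal to $W_a$ on $K_{ab}\setminus K'_{ab}$ and to zero elsewhere. Hence

$$\lim_{\mathcal X_o}\operatorname{Def}(G)(-,b)=\bigoplus_aC^*(K_{ab},K'_{ab};W_a).\tag{4.1.3}$$

The functor $u\colon\mathcal X_o\to\mathcal I^{\rm set}$ defined by $b$ is the pullback of a point of $\mathrm{Env}(\mathcal I^{\rm set})$. So $u_!\mathbb Z$ inverts all arrows, and $F=i_!u_!\mathbb Z$ is a Stokes functor with values in $\mathsf D(\mathbb Z)$. By adjunction, $\hom(F,\operatorname{Def}G)$ is (4.1.3). Under (Ext) it vanishes, by Theorem 3.2.1. Taking $W=\mathbb Q/\mathbb Z$ gives acyclicity.

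Conversely, let $\mathcal I$ be discrete. Classical Stokes functors are then local systems $V,W$. The spectrum $\hom(V,\operatorname{Def}W)$ is the limit over $o$ of

$$\prod_b\hom\Big(V_b,\ \lim_{\mathcal X_o}\operatorname{Def}(W)(-,b)\Big).$$

If the defect is acyclic, this vanishes by (4.1.3). ∎

### 4.2. Removing one inequality at a time

**Proposition 4.2.1.** *Assume that $\mathcal X$ is weakly contractible and that there is a pair $(a,b)$ with $D_x\subset\{(a,b)\}$ for all $x$. If the defect is acyclic, dévissage holds.*

*Proof.* Let $N$ consist of the strict inequalities of $\mathcal I$. We claim that it is an ideal of $\mathcal I'$. Otherwise, at some $x$ we would have $(a,b)\in D_x$ and $a\le'c<d\le'b$. Neither $(a,c)$ nor $(d,b)$ equals $(a,b)$. So $a\le c<d\le b$ in $\mathcal I_x$, a contradiction.

By Theorem 1.2, $f_!$ is therefore a base change of $s\colon\mathrm{St}_{\mathcal I/N}\to\mathrm{St}_{\mathcal I'/N}$. Here $\mathrm{St}_{\mathcal I/N}=\mathcal E^S$.

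Put $K=K_{ab}$ and $K'=K'_{ab}$. Over $K\setminus K'$, the only nonzero nonidentity arrow of $\mathcal I'_x/N_x$ is $a\to b$. Elsewhere there is none. Killing this arrow gives a retraction $r\colon\mathrm{St}_{\mathcal I'/N}\to\mathcal E^S$ of $s$.

On maximal subgroupoids, the fibre of $r$ over $V$ is the limit of a functor on $\mathcal X$ that is contractible off $K\setminus K'$. On $K\setminus K'$ this functor is constant, equal to the space $B$ of split extensions of $V_b$ by $V_a$. Its limit is

$$\operatorname{fib}(B^K\to B^{K'}).$$

The space $B$ is the base component of $\operatorname{Map}(V_b,V_a[1])$, hence an infinite loop space. Since $K'\to K$ is a homology equivalence, this fibre is contractible. So $s$ is essentially surjective.

The fibres of $\operatorname{Map}(sV,sW)\to\operatorname{Map}(V,W)$ have the same description with $B=\operatorname{Map}(V_b,W_a)$. So $s$ is fully faithful. ∎

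**Definition 4.2.2.** On $\mathcal X_o$, write $(a,b)\prec(c,d)$ if the two pairs are distinct and there is an $x$ such that both lie in $D_x$ and $c\le' a<' b\le' d$ in $\mathcal I'_x$. A *nesting cycle* is an oriented cycle for $\prec$.

**Proposition 4.2.3.** *If the defect is acyclic and has no nesting cycle, dévissage holds.*

*Proof.* We work on $\mathcal X_o$ and argue by induction on the number of pairs that occur in the defect. Choose such a pair $(a,b)$ with no predecessor for $\prec$. Define $\mathcal I''$ by deleting $a<'b$ from $\mathcal I'_x$ whenever $(a,b)\in D_x$.

The result is transitive. Indeed, if $a<'c<'b$ at such an $x$, then one of $(a,c)$ and $(c,b)$ lies in $D_x$ and precedes $(a,b)$. The result is also preserved by transition maps, since $a<b$ now holds exactly where it holds in $\mathcal I$.

Proposition 4.2.1 applies to $\mathcal I''\to\mathcal I'$, and the induction hypothesis applies to $\mathcal I\to\mathcal I''$. ∎

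For $\mathcal X$ weakly contractible, let $\Gamma(\mathcal X,\mathcal I)$ be the set $S$ ordered by the inequalities that hold everywhere.

**Corollary 4.2.4.** *Let $\mathcal X$ be weakly contractible. Assume that each $K_{ab}$ is empty or weakly contractible, and that all the orders $\mathcal I_x$ are contained in a single order on $S$. Then $\mathrm{Spl}(\Gamma(\mathcal X,\mathcal I))\to\mathrm{St}_{\mathcal I}$ is an equivalence.*

*Proof.* Consider the morphism from the constant fibration $\Gamma(\mathcal X,\mathcal I)$ to $\mathcal I$. Its defect is acyclic. It has no nesting cycle, because $\prec$ implies strict inclusion of intervals for the common order. Apply Proposition 4.2.3. ∎

### 4.3. Convexity

**Definition 4.3.1.** We say that $\mathcal I$ is *convex* if $\mathcal X$ and all nonempty intersections of loci $K_{ab}$ are weakly contractible.

**Theorem 4.3.2.** *If $\mathcal I$ is convex, then $\mathrm{Spl}(\Gamma(\mathcal X,\mathcal I))\to\mathrm{St}_{\mathcal I}$ is an equivalence.*

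*Proof.* We argue by induction on the number of pairs with $\emptyset\ne K_{ab}\ne\mathcal X$.

Suppose first that any two inequalities that each hold somewhere also hold at a common object. Then the union of the orders $\mathcal I_x$ is transitive and antisymmetric, and Corollary 4.2.4 applies.

Otherwise $\mathcal X=K_1\cup K_2$, where $K_1$ and $K_2$ are two proper loci. Both are nonempty, and so is $K_0=K_1\cap K_2$, because $\mathcal X$ is connected. Every simplex of $\mathcal X$ lies in one of the two sieves, so $\mathcal X=K_1\sqcup_{K_0}K_2$. The induction hypothesis applies to each $K_j$. With $P_j=\Gamma(K_j,\mathcal I)$, we obtain

$$\mathrm{St}_{\mathcal I}\simeq\mathrm{Spl}(P_1)\times_{\mathrm{Spl}(P_0)}\mathrm{Spl}(P_2).$$

If $a<b$ in $P_0$, then $K_{ab}$ misses $K_0$. Being empty or connected, it misses $K_1$ or $K_2$. So every inequality of $P_0$ holds in $P_1$ or in $P_2$.

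It follows that Corollary 4.2.4 applies to the fibration $P_1\to P_0\leftarrow P_2$ over the cospan. It identifies the fibre product with $\mathrm{Spl}(P_1\cap P_2)$, and $P_1\cap P_2=\Gamma(\mathcal X,\mathcal I)$. ∎

*Proof of Theorem 1.4.* Necessity follows from Theorem 3.2.1 and Proposition 4.1.2. Case (1) is Proposition 4.2.3.

In case (2), acyclicity implies that $K'_{ab}$ is empty exactly when $K_{ab}$ is. So $\Gamma(\mathcal X_o,\mathcal I)=\Gamma(\mathcal X_o,\mathcal I')$, and Theorem 4.3.2 applies to both fibrations.

In case (3), $\mathcal X_o$ is a tree, and $K_{ab}=\mathcal X_o$ for $a\neq b$. Acyclicity makes $K'_{ab}$ a subtree. Nonempty intersections of subtrees are subtrees, so we are in case (2). ∎

**Corollary 4.3.3.** *Let $\mathcal X$ be the face poset of a polyhedral subdivision of a convex polytope. Let $p\colon\mathcal I\to\mathcal J$ be a morphism of fibrations with constant finite underlying sets. Assume that the loci $\{a\not\le b\}$ of both fibrations are convex. Then (1.0.1) is a pullback for all $\mathcal E$ if and only if*

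$$p(a)<p(b)\text{ everywhere}\ \Longrightarrow\ a<b\text{ everywhere}.$$

*Proof.* If $p(a)=p(b)$, then $K'_{ab}=K_{ab}$. Otherwise $K'_{ab}$ is the locus $\{p(a)\not\le p(b)\}$. So case (2) of Theorem 1.4 applies, and the displayed condition expresses acyclicity. ∎

Taking $\mathcal I=\mathcal J^{\rm set}$, with loci cut out by half-spaces, we recover the polyhedral criterion of [Mo, PT2] over a polytope.

**Example 4.3.4.** Let $\mathcal X$ be the interval $v_0\to e_1\leftarrow v_1\to e_2\leftarrow v_2$, and let $S=\{a,b,c\}$. The only strict inequalities of $\mathcal I$ are $c<b$ on $e_1$ and $b<c$ on $e_2$. To get $\mathcal J=\mathcal I'$, add $b<a$ away from $v_2$ and $c<a$ away from $v_0$. The defect is acyclic, since $K'_{ba}$ and $K'_{ca}$ are points.

Choose distinct lines $L_1,L_2,L_3\subset\mathbb Q^2$. Define a classical Stokes functor $G$ on $\mathcal I$, with underlying space $\mathbb Q^2$ and $G(a)=0$, by taking

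$$(G(b),G(c))=(L_3,L_2),\quad(L_1,L_2),\quad(L_1,L_3)$$

at $v_0,v_1,v_2$ respectively. Let $F$ be $\mathbb Z$ at $a$ and zero at $b$ and $c$. The functor $\operatorname{Def}(G)(-,a)$ is $L_3$ at both ends and $\mathbb Q^2$ in between. So $\operatorname{Hom}(F,\operatorname{Def}G)=L_3\ne0$, and dévissage fails.

## 5. Dévissage over graphs

Let $\mathcal X$ be the face poset of a finite graph, subdivided so that it has no loops. Orient the edges, and write $v,w$ for the two ends of an edge $e$.

### 5.1. The Jacobian matrix

**Construction 5.1.1.** Let $\mathcal G$ be the groupoid obtained by inverting the arrows of $\mathcal I^{\rm set}$. It is the free groupoid on a finite graph. Let $\Lambda=\mathbb Z[\mathcal G]$, with an idempotent $\epsilon_a$ for each object $a$. Its modules are the local systems on $\mathcal I^{\rm set}$.

For a $\Lambda$-bimodule $M$ and a cell $s$, consider matrices $(m_{ab})_{a,b\in\mathcal I_s}$ with $m_{ab}\in\epsilon_aM\epsilon_b$. Parallel transport identifies the matrices at an edge with those at its ends. Let $\mathfrak u_s(M)$, $\mathfrak u'_s(M)$ and $\mathfrak d_s(M)$ consist of the matrices supported on $\{a<b\}$, $\{a<'b\}$ and $D_s$ respectively. We identify $\mathfrak d_s$ with $\mathfrak u'_s/\mathfrak u_s$.

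Let $T=\Lambda\langle t\rangle$ be obtained by freely adjoining the entries of matrices $t_e\in\mathfrak u_e$. A $T$-module $V$ defines a classical Stokes functor $F_V$: take the split functors given by $V$ at the vertices, and glue them along $e$ by $1+t_e$. Choosing splittings at the vertices shows that every classical Stokes functor has this form.

For a $T$-bimodule $M$, define

$$\delta_M\colon\bigoplus_v\mathfrak d_v(M)\to\bigoplus_e\mathfrak d_e(M),\qquad \delta_M(\xi)_e=\xi_v(1+t_e)-(1+t_e)\xi_w \bmod\mathfrak u_e.$$

We have $\delta_M=\operatorname{Hom}(\delta,M)$ for a map $\delta$ of finitely generated projective $T\otimes T^{\rm op}$-modules. We call $\delta$ the *Jacobian matrix* of $f$.

**Lemma 5.1.2.** *Condition* (Ext) *holds if and only if $\delta$ is invertible.*

*Proof.* Suppose that $V$ is free as an abelian group, and put $M=\operatorname{Hom}_{\mathbb Z}(V,W)$. As a limit over the graph, $\hom(F_V,F_W)$ is a two-term complex. Its terms are the matrices supported on $\{a\le b\}$ at the vertices and at the edges, and its differential is given by the formula above. The same holds over $\mathcal I'$. So the cofibre $\hom(F_V,\operatorname{Def}F_W)$ is the complex $\delta_M$.

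Every $T$-module has a two-term resolution by $\mathbb Z$-free modules, and $V\mapsto F_V$ is exact. So invertibility of $\delta$ implies (Ext).

Conversely, take $V=T$ and $W=\operatorname{Hom}_{\mathbb Z}(T,\mathbb Q/\mathbb Z)$. Then $M$ is an injective cogenerator of the category of bimodules. So bijectivity of $\delta_M$ forces $\delta$ to be invertible. ∎

### 5.2. An inverse function theorem

**Proposition 5.2.1.** *Let $R'$ and $R$ be obtained from $\Lambda$ by freely adjoining finitely many arrows between objects of $\mathcal G$. Let $\mathfrak m'$ and $\mathfrak m$ be the ideals these arrows generate. Let $\phi\colon R'\to R$ be a homomorphism under $\Lambda$ with $\phi(\mathfrak m')\subset\mathfrak m$. Assume that every $\Lambda$-derivation from $R'$ to an $R$-bimodule extends uniquely to $R$. Then $\phi$ is an isomorphism.*

*Proof.* Applying the hypothesis to bimodules killed by $\mathfrak m$ gives $\mathfrak m'/\mathfrak m'^2\cong\mathfrak m/\mathfrak m^2$. Both rings are tensor algebras over $\Lambda$, so $\phi$ identifies their completions. We may thus write $R'\subset R\subset\widehat{R'}$.

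Elements of $\widehat{R'}$ are series in composable words $g_0y_1g_1\cdots y_ng_n$, where the $g_i$ are arrows of $\mathcal G$ and the $y_i$ are generators of $R'$. Write $[w]r$ for the coefficient of a word $w$ in $r$, and put $[w]=0$ if $w$ is not composable. Fix $r\in R$. We must show that it has bounded degree in the $y$'s, and for this we may extend scalars to $\mathbb C$.

*Step 1: a linear representation of $r$.* Let $\partial_y$ be the derivation of $R'$ that sends a word $w$ to $\sum_{w=w_1yw_2}w_1\otimes w_2$. By hypothesis it extends to a derivation $R\to R\otimes R$. By adic continuity,

$$([w_1]\otimes[w_2])(\partial_yh)=[w_1yw_2]h\qquad\text{for all }h\in R.\tag{5.2.2}$$

Call a composable product $\ell=gy$ a *letter*. For a nonempty sequence $u$ of letters, put $u^{-1}r=\sum_w([uw]r)\,w$. If $u=w_1y$, then $u^{-1}r=([w_1]\otimes\mathrm{id})\partial_yr$. Since each $\partial_yr$ is a finite sum of tensors, $r$ and all the $u^{-1}r$ span a finite-dimensional subspace of $R$.

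Let $h$ be a column vector whose $d$ entries form a basis of this subspace. There are matrices $A_\ell\in\mathrm{Mat}_d(\mathbb C)$ with $\ell^{-1}h=A_\ell h$. By (5.2.2), only finitely many are nonzero. For $u=\ell_1\cdots\ell_n$ we have $u^{-1}h=A_uh$, where $A_u=A_{\ell_1}\cdots A_{\ell_n}$. In particular $A_u=0$ if $u$ is not composable. It suffices to prove that $A_u=0$ for all long $u$.

*Step 2: an invertible matrix.* Put $L=\sum_\ell A_\ell\,\ell$. In the completion, $(1-L)^{-1}=1+\sum_uA_u\,u$. For every word $w$, formula (5.2.2) gives

$$\Big(\sum_uA_u\,u\Big)\,[w]h=\sum_u([uw]h)\,u=\sum_y\big((\mathrm{id}\otimes[w])\partial_yh\big)\,y\ \in R^d.$$

The vectors $[w]h$ span $\mathbb C^d$, because the entries of $h$ are linearly independent. Hence $1-L$ is invertible over $R$.

*Step 3: nilpotence.* Let $V$ be a finite-dimensional $\Lambda$-module. Its $R$-module structures form an affine space, and so do its $R'$-module structures. The polynomial map between them induced by $\phi$ has invertible differential at the origin, so its image is Zariski dense.

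By Step 2, the polynomial $\det(1-L)$, computed on $\mathbb C^d\otimes V$, pulls back to a polynomial without zeros. It is therefore identically $1$. Since $L$ is linear in the $y$'s, it follows that $L$ acts nilpotently for every $R'$-module structure. Thus

$$\sum_{|u|=n}\operatorname{tr}(A_u)\operatorname{tr}_V(u)=0\qquad\text{for all }n\ge1.\tag{5.2.3}$$

Free groups are residually finite. So $\mathcal G$ has a finite quotient groupoid, with the same objects, in which the finitely many arrows $g$ occurring in $L$ stay distinct. Take $V=\bigoplus_g\mathbb C^n$, indexed by the arrows of this quotient, with the left regular action. Let a generator $y\colon a\to b$ send the summand indexed by an arrow $g$ with target $a$ to the summand indexed by $\mathrm{id}_b$, through an arbitrary matrix $Y_{y,g}$. If $u=g_1y_1\cdots g_ny_n$ is cyclically composable, then

$$\operatorname{tr}_V(u)=\operatorname{tr}(Y_{y_1,g_2}Y_{y_2,g_3}\cdots Y_{y_n,g_1}).$$

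Traces of distinct cyclic words of length $n$ in generic $n\times n$ matrices are linearly independent. To isolate one word, substitute for each variable the sum of the elementary matrices $E_{i,i+1}$ over its positions $i\in\mathbb Z/n$ in that word. So (5.2.3) gives $\operatorname{tr}A_u=0$ for cyclically composable $u$. For any other $u$ we have $A_u^2=0$, with the same conclusion.

Every element of the algebra spanned by the $A_u$ therefore has trace zero. In characteristic zero such a matrix algebra is nilpotent, as required. ∎

### 5.3. The criterion over a graph

**Theorem 5.3.1.** *Over a finite graph, dévissage, condition* (Ext)*, and the invertibility of $\delta$ are equivalent.*

*Proof.* By Theorem 3.2.1 and Lemma 5.1.2, it remains to deduce (Surj) from the invertibility of $\delta$.

Let $R'=\Lambda\langle y\rangle$ and $R=\Lambda\langle t,\sigma\rangle$ be generated by the entries of matrices $y_e\in\mathfrak u'_e$, $t_e\in\mathfrak u_e$ and $\sigma_v\in\mathfrak d_v$. Put $k_v=1+\sigma_v$. This matrix is unipotent, hence invertible. Define $\phi\colon R'\to R$ by

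$$1+y_e\longmapsto k_v(1+t_e)k_w^{-1}.$$

A classical Stokes functor on $\mathcal I'$ is given by an $R'$-module. If this module extends to $R$, then changing the splittings by the $k_v$ shows that the functor is induced from $\mathcal I$. So it suffices to check the hypothesis of Proposition 5.2.1.

A $\Lambda$-derivation $d\colon R\to M$ is a free choice of elements $dt_e\in\mathfrak u_e(M)$ and $d\sigma_v\in\mathfrak d_v(M)$. With $\xi_v=k_v^{-1}d\sigma_v$, its restriction to $R'$ satisfies

$$k_v^{-1}(dy_e)k_w=dt_e+\xi_v(1+t_e)-(1+t_e)\xi_w.$$

The map $d\sigma_v\mapsto\xi_v\bmod\mathfrak u_v$ is an automorphism of $\mathfrak d_v(M)$. Indeed, it is the identity plus an operator that strictly enlarges intervals of $\mathcal I'_v$. Since $\delta_M$ is bijective, any family $(dy_e)$ determines the $d\sigma_v$ uniquely, and then the $dt_e$. ∎

**Corollary 5.3.2.** *Over finite graphs, dévissage is decidable.*

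*Proof.* First we test the necessary condition of acyclicity. The triples $(s,a,b)$ with $(a,b)\in D_s$ are the cells of a finite graph $Z$ from which some ends of edges have been removed. On the universal cover, a component of the defect is a tree with some leaves removed. It contributes no relative homology if and only if exactly one leaf is removed. So the defect is acyclic if and only if each component of $Z$ is a tree with exactly one removed end.

Suppose this holds. Match each vertex of $Z$ with the edge leading towards the removed end. Then $\delta_0=\delta|_{t=0}$ is triangular with invertible diagonal entries. Write $\delta=\delta_0(1-\nu)$. The matrix $\nu$ is homogeneous of degree one in $t$, so $\delta$ is invertible if and only if $\nu$ is nilpotent.

Let $k$ be the number of objects of $\mathcal G$, and let $n$ be the number of vertices of $Z$. Let $\Phi$ be the free group on the generators of $\mathcal G$ and the entries of the $t_e$. Then $T\otimes T^{\rm op}$ embeds in $\mathrm{Mat}_{k^2}(\mathbb Q[\Phi\times\Phi])$. The group $\Phi\times\Phi$ is bi-orderable, so its group algebra embeds in a division ring by the Mal'cev–Neumann theorem [La, §14]. Hence $\nu$ is nilpotent if and only if $\nu^{nk^2}=0$, which is a finite computation. ∎

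## 6. Dévissage in dimension two

We now show that, over a 2-complex, (Surj) can encode the vanishing of any finitely presented ring while (Ext) holds.

### 6.1. Balanced systems

**Definition 6.1.1.** A *system* has finitely many variables, each with a type $ij$, where $i\ne j$ lie in $\{1,2,3\}$. It has finitely many equations, each of the form

$$x=0\qquad\text{or}\qquad x=x'+yz.$$

Here $x,x'$ have type $ij$, and $y,z$ have types $ik,kj$. We say that such an equation has type $ij$.

A *solution* consists of abelian groups $V_1,V_2,V_3$ and a map $V_j\to V_i$ for each variable of type $ij$, satisfying the equations. It is *zero* if all these maps vanish.

The system is *balanced* if it has as many equations as variables of each type, and every solution supported on variables of a single type is zero.

**Lemma 6.1.2.** *From a presentation of a ring $A=\mathbb Z\langle y_1,\dots,y_n\rangle/(r_1,\dots,r_m)$, one can construct a balanced system that has a nonzero solution if and only if $A\ne0$.*

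*Proof.* Take variables $q,y_\alpha,z_\beta$ of type $12$, a variable $u$ of type $23$, and a variable $v$ of type $31$. Put $a*b=auvb$. Consider the equations

$$q=q*q,\qquad u=uvqu,\qquad v=vquv,\qquad y_\alpha=q*y_\alpha*q,\qquad z_\beta=q*z_\beta+q*r_\beta(y),$$

where $r_\beta$ is evaluated with product $*$ and unit $q$.

If $q=0$, all the variables vanish. This is the case when only one type is nonzero, since $q=quvq$.

If $q\ne0$, then $q*\operatorname{Hom}(V_2,V_1)*q$ is a nonzero ring with unit $q$ that contains the $y_\alpha$. Multiplying the last equation by $q$ gives $r_\beta(y)=0$. So $A\neq0$. Conversely, if $A\ne0$, take $V_i=A$, $q=u=v=1$ and $z_\beta=0$, and let $y_\alpha$ act by left multiplication.

It remains to put the equations in the required form. Each right side is a signed sum of monomials whose lengths are at least $4$ and congruent to $1$ modulo $3$. A monomial whose length is at least $2$ and prime to $3$ is a product of two monomials of lengths prime to $3$. These have types $ik$ and $kj$ with $i,j,k$ distinct.

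Introduce a variable of each type with equation $x=0$. Then introduce a variable for each subproduct and each proper partial sum, with its defining equation $x=x'+yz$, or $x'=x+yz$ for a negative sign. Each new variable comes with one equation of its type, which determines it. Each original equation becomes a single equation of the required form. The resulting system is balanced. ∎

### 6.2. Realization by Stokes data

**Proposition 6.2.1.** *From a balanced system one can construct a finite contractible regular 2-complex, with face poset $\mathcal X$, and a fibration $\mathcal J$ with underlying set $\{1,2,3\}$, such that:*

1. *$\mathcal J^{\rm set}\to\mathcal J$ has acyclic defect;*
2. *it satisfies* (Surj) *if and only if every solution of the system is zero.*

*Proof.* Start with a vertex $*$ and, for each variable $x$, an edge from $*$ to a new vertex $[x]$, labelled by the type of $x$.

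For each equation $x=0$, add an unlabelled edge from $*$ to $[x]$ and fill the resulting bigon. For each equation $x=x'+yz$, add vertices $P_1,P_2,P_3$ and the following edges.

| edge | $[y]P_1$ | $[x']P_1$ | $[z]P_2$ | $[x]P_2$ | $P_1P_3$ | $P_2P_3$ |
|---|---|---|---|---|---|---|
| label | $ij$ | $ik$ | $ij$ | $kj$ | $kj$ | $ik$ |

Then fill the three cycles

$$(*,[y],P_1,[x']),\qquad(*,[z],P_2,[x]),\qquad(*,[y],P_1,P_3,P_2,[z]).$$

Each added piece collapses onto the initial tree, so the complex is contractible.

Vertices and unlabelled edges carry the discrete order. An edge labelled $ij$ carries the single inequality $i<j$. A 2-cell carries all the inequalities of its boundary, and in each case these form an order. This defines $\mathcal J$.

*Classical Stokes functors.* The underlying local system of a classical Stokes functor is a constant group $L$. The functor amounts to a grading of $L$ by $\{1,2,3\}$ at each vertex, such that the two gradings at the ends of an edge define the same filtration for the order of that edge. The 2-cells impose no further condition, because their boundaries are connected. The functor is induced from $\mathcal J^{\rm set}$ if and only if all these gradings coincide.

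Let $V_\bullet$ be the grading at $*$. Across an edge labelled $ij$, the gradings compatible with $hV_\bullet$ are the $h(1+\tau)V_\bullet$ with $\tau\colon V_j\to V_i$. Moreover, an automorphism $h$ that is unitriangular for a given total order is determined by $hV_\bullet$.

So the grading at $[x]$ is $(1+x)V_\bullet$ for a unique map $x$ of the appropriate type. An unlabelled edge imposes $x=0$. The gradings at $P_1$ and $P_2$ are forced to be $(1+y+x')V_\bullet$ and $(1+z+x)V_\bullet$. A grading at $P_3$ corresponds to an equality

$$(1+y+x')(1+\tau)=(1+z+x)(1+\tau'),$$

with $\tau$ of type $kj$ and $\tau'$ of type $ik$. This equality says that $\tau=z$, $\tau'=y$ and $x=x'+yz$. Thus classical Stokes functors correspond to solutions, and the induced ones correspond to zero solutions. This proves (2).

*Acyclicity.* The cellular cochain complex of $(\mathcal X,K'_{ij})$ has one generator for each edge or 2-cell carrying $i<j$. An equation $x=x'+yz$ adds two edges of each of its three labels. It adds three 2-cells carrying its own type and two carrying each of the other two types. An equation $x=0$ adds one 2-cell of its type and no labelled edge. Since the system is balanced, the differential is a square integer matrix.

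Let $\ell$ be a prime. A relative 1-cocycle with coefficients in $\mathbb F_\ell$ is the coboundary of a function $\psi$ on the vertices, with $\psi(*)=0$. This function takes the same value at the two ends of every edge not labelled $ij$. Take $V_1=V_2=V_3=\mathbb F_\ell$ and give the vertex $P$ the grading $(1+\psi(P)E_{ij})V_\bullet$. These gradings define a Stokes functor whose solution is supported in type $ij$. That solution is zero, so $\psi=0$.

The differential is therefore injective modulo every prime, hence invertible over $\mathbb Z$. This proves (1). ∎

**Theorem 6.2.2.** *There is no algorithm that decides dévissage for the morphisms $\mathcal J^{\rm set}\to\mathcal J$ of Proposition 6.2.1.*

*Proof.* Apply Lemma 6.1.2 and Proposition 6.2.1 to a finitely presented ring $A$. Condition (Ext) holds by Proposition 4.1.2. By Theorem 3.2.1, dévissage holds if and only if $A=0$.

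By the Novikov–Boone theorem [Ro, Chapter 12], some finitely presented group $\Pi$ has undecidable word problem. For a word $w$, let

$$A_w=\mathbb Z[\Pi]\langle s,t\rangle/\big(s(w-1)t-1\big),$$

where $s$ and $t$ are adjoined freely. If $w=1$ in $\Pi$, then $A_w=0$. Otherwise $w-1$ has infinite rank on the countable-dimensional space $\mathbb Q[\Pi]^{\oplus\mathbb N}$. So there are linear maps $s,t$ with $s(w-1)t=1$, and $A_w\ne0$. An algorithm for dévissage would thus solve the word problem of $\Pi$. ∎

**Remark 6.2.3.** Taking $A=\mathbb Z$ gives an explicit contractible 2-complex over which $f_!$ is fully faithful for every $\mathcal E$, while dévissage fails. So Theorem 5.3.1 and case (3) of Theorem 1.4 do not extend to dimension two.

## References

- [Au] M. Augat, *The free Grothendieck theorem*, arXiv:1712.03929.
- [DL] W. Dicks and J. Lewin, *A Jacobian conjecture for free associative algebras*, Comm. Algebra 10 (1982).
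- [HA] J. Lurie, *Higher Algebra*, 2017.
- [La] T. Y. Lam, *A First Course in Noncommutative Rings*, Graduate Texts in Math. 131.
- [Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Ann. of Math. Studies 72.
- [Mo] T. Mochizuki, *The Stokes structure of a good meromorphic flat bundle*, J. Inst. Math. Jussieu 10 (2011).
- [MR] C. Manolescu and N. Rozenblyum, *Undecidability problems for semifree DG algebras*, arXiv:2605.08122.
- [PT1] M. Porta and J.-B. Teyssier, *Homotopy theory of Stokes data*, arXiv:2401.12335.
- [PT2] M. Porta and J.-B. Teyssier, *The derived moduli of Stokes data*, arXiv:2504.05360.
- [Ro] J. Rotman, *An Introduction to the Theory of Groups*, 4th ed., Graduate Texts in Math. 148.
- [Sa] C. Sabbah, *Introduction to Stokes Structures*, Lecture Notes in Math. 2060.
- [Sc] A. H. Schofield, *Representations of Rings over Skew Fields*, London Math. Soc. Lecture Note Ser. 92.
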